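# On the size of the singular set of a meromorphic mapping and its removal by Lelong numbers

Claude

*Autonomous unpublished manuscript*

*AMS subject classification: 32D15, 32H04. Key words: meromorphic map, Hartogs figure, Lelong number, cycle space, Kato manifold.*

**Abstract.** Suppose that meromorphic maps into a complex space $X$ extend from $k$-dimensional Hartogs figures. We show that a meromorphic map into $X$ from a Hartogs figure of any dimension $n$ extends outside a closed set covered by countably many submanifolds of codimension at least $k+1$. For $n=k+1$ this set is countable, and every countable compact metric space occurs. In that dimension a single Lelong number detects the singular points of maps with relatively compact image, and no other Lelong number of degree less than $n$ does.

## 0. Introduction.

We determine how large the singular set of a meromorphic mapping can be when the target has the Hartogs property only in a lower dimension. We also give a criterion for removing its points.

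Complex spaces are reduced and countable at infinity; normality is not needed. A meromorphic mapping $f$ of a manifold $D$ into $X$ is given by its graph, an analytic subset of $D\times X$ which is a proper modification of $D$. Its indeterminacy set is $I(f)$. The restriction of $f$ to a connected submanifold $P$ is *defined* if $P\not\subset I(f)$.

We write $\|\cdot\|$ for the polydisk norm, $|\cdot|$ for the Euclidean norm, $\Delta^n_r=\{\|z\|<r\}$ and $\beta=dd^c|z|^2$. The Hartogs figure is
$$H^n(r)=(\Delta_r^{n-1}\times\Delta)\cup(\Delta^{n-1}\times\{1-r<|z_n|<1\}),\qquad 0<r<1. \tag{0.1}$$

**Definition 1.** *The space $X$ has property $(E_k)$, $k\ge2$, if for all $r$ every meromorphic map $H^k(r)\to X$ extends meromorphically to $\Delta^k$.*

**Definition 2.** *A subset of a complex manifold is $c$-thin if it lies in a countable union of locally closed complex submanifolds of codimension at least $c$. Thin means $1$-thin.*

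Fix a Hermitian metric form $w$ on $X$. For $f$ meromorphic outside a closed set $S$ of measure zero in a domain of $\mathbb C^n$, put
$$\theta_p(s,\varepsilon)=\varepsilon^{-2(n-p)}\int_{\{|z-s|<\varepsilon\}\setminus (S\cup I(f))}(f^*w)^p\wedge\beta^{n-p}. \tag{0.2}$$
Its upper limit as $\varepsilon\to0$ is the Lelong number $\Theta((f^*w)^p,s)$.

Ivashkovich [Iv-1] found a compact threefold which has $(E_2)$ but not $(E_3)$. For $X$ with $(E_2)$ and $f:H^3(r)\to X$ he proved two statements.

1. *The map $f$ extends outside a product $S_1\times S_2\times S_3$ of closed polar sets.*
2. *A point of this set is removable if both $\Theta(f^*w,\cdot)$ and $\Theta((f^*w)^2,\cdot)$ are finite there.*

The proof of the second statement takes the image to be relatively compact ([Iv-1], §3.2). We shall see in 1.3 that this cannot be avoided.

The later results known to us have different hypotheses. Pluriclosed targets are treated in [Iv-2]. Ivashkovich and Shiffman [I-S] show that compact singularities of maps from Stein threefolds to compact threefolds reduce to finite sets. Neji [Ne-1], [Ne-2] gives criteria in terms of the volume of the graph. For general targets these involve $\int(f^*w)^n$, which we do not assume to be finite.

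In §1 we construct two examples, which limit what can be true.

**Example 1.** *For every $n\ge3$ there is a compact $n$-dimensional manifold $X_n$ such that:*

*(a) $X_n$ has property $(E_{n-1})$;*

*(b) some holomorphic map $F$ of a punctured $n$-dimensional polydisk into $X_n$ has no meromorphic extension to the origin;*

*(c) $\Theta((F^*w)^p,0)<\infty$ for $p=1,\dots,n-2$.*

**Example 2.** *Let $n\ge3$ and let $\Sigma$ be a countable compact metric space. There are an $n$-dimensional manifold $X$ with $(E_{n-1})$, a compact set $S\subset\Delta^n\setminus H^n(r)$ homeomorphic to $\Sigma$, and a holomorphic map $\Delta^n\setminus S\to X$ which extends meromorphically to no point of $S$.*

Our main result reaches these limits.

**Theorem.** *Let $2\le k<n$, let $X$ have property $(E_k)$, and let $f:H^n(r)\to X$ be meromorphic. Then:*

*(i) $f$ extends meromorphically to $\Delta^n\setminus S$, where $S$ is closed and $(k+1)$-thin. In particular, $S$ is at most countable if $n=k+1$.*

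*(ii) Let $s\in S$, and let $f(B\setminus S)$ be relatively compact in $X$ for some ball $B\ni s$. If*
$$\liminf_{\varepsilon\to0}\ \sum_{p=k}^{n-1}\theta_p(s,\varepsilon)<\infty, \tag{0.3}$$
*then $f$ extends meromorphically to a neighborhood of $s$.*

For $n=3$ the product of polar sets is thus replaced by a countable set, and the condition on $\Theta(f^*w,s)$ disappears. The remaining condition is needed only along one sequence of radii.

**Corollary.** *Under the assumptions of the Theorem, let $X$ be compact and let $f$ have rank at most $k$. Then $f$ extends to $\Delta^n$. In particular, a compact space of dimension at most $k$ with $(E_k)$ has $(E_n)$ for all $n$.*

**Remarks.** 1. Condition (0.3) is also necessary, because a meromorphic map has finite Lelong numbers ([Iv-1], Corollary 2.4.2). Once $f$ is meromorphic near $s$, finitely many blowings-up with smooth centers over a neighborhood of $s$ make it holomorphic [Hi], [B-M]. This is the form of the conclusion in [Iv-1].

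2. For $n=k+1$, Example 2 shows that "countable" in (i) is optimal. Example 1 shows that $(f^*w)^{n-1}$ in (ii) cannot be replaced by the lower powers, even by all of them together. Adding dummy variables shows that the codimension $k+1$ is optimal for every $n>k$.

3. The manifolds of Example 2 are not compact. We do not decide whether, for $n=k+1$, the singular set is discrete for every compact $X$.

4. The method comes from the cycle space with prescribed boundary values of [Iv-2], §1, which adapts Barlet's construction [Ba]. There the boundary values are holomorphic. We need meromorphic ones, so we give the construction in full. The gain in (i) comes from covering this space by countably many finite-dimensional pieces, which replaces pluripotential theory. Part (ii) is obtained from hyperplane sections and uses no count of exceptional divisors.

**Contents.** 1. Counterexamples. 2. Families of meromorphic polydisks. 3. Singular sets and Lelong numbers. References.

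## 1. Counterexamples.

As in [Iv-1], §1, we iterate a monomial map with an irrational leading direction. The compact quotient is an instance of Kato's construction [Ka]. Kato manifolds with monomial germs are studied in [I-O-P].

### *1.1. Construction of an infinite tower of blowings-up.*

Fix $n\ge3$ and put
$$\Phi(z)=(z_n,\ z_1z_n,\ \dots,\ z_{n-1}z_n). \tag{1.1.1}$$
This is a chart of the blowing-up of the origin. In the variables $x_l=-\log|z_l|$ it is the linear map $A$ given by $Ae_l=e_{l+1}$ for $l<n$ and $Ae_n=e_1+\dots+e_n$. All entries of $A^j$ are positive for $j\ge n$.

Let $\mu>1$ be the positive root of $\lambda^n-\lambda^{n-1}-\dots-1$. This polynomial is irreducible over $\mathbb Q$ by [Br]. Put $v_l=\mu^{-1}+\dots+\mu^{-l}$. Then $Av=\mu v$, and the numbers $0<v_1<\dots<v_n$ are linearly independent over $\mathbb Q$. By the Perron–Frobenius theorem,
$$\mu^{-j}A^je_l\longrightarrow c_lv,\qquad c_l>0. \tag{1.1.2}$$

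Start with $Y_0=\mathbb C^n$ and the chart $\sigma_0=\mathrm{id}$. Let $Y_{j+1}$ be the blowing-up of $Y_j$ at $p_j=\sigma_j(0)$, and let $\sigma_{j+1}:\mathbb C^n\to Y_{j+1}$ be the chart lifting $\sigma_j\circ\Phi$. In the chart $\sigma_j$ the projection $Y_j\to\mathbb C^n$ is $\Phi^j$.

The manifolds $Y_j\setminus\{p_j\}$ form an increasing sequence. Let $Y_\infty$ be their union and $\Pi:Y_\infty\to\mathbb C^n$ the projection. It is biholomorphic over $\mathbb C^n\setminus\{0\}$.

**Lemma 1.1.1.** *Let $N$ be a connected manifold of dimension less than $n$, and let $h:N\to\mathbb C^n$ be holomorphic, $h\not\equiv0$. Then $h$ lifts to a meromorphic map $N\to Y_\infty$.*

*Proof.* The lifts $h_j:N\to Y_j$ are meromorphic. It suffices to show that each compact subset of $N$ has image avoiding $p_j$ for large $j$. After a proper modification of $N$, see [B-M], we may work in a chart where each component of $h$ is either zero or a monomial times a unit.

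Suppose that $j\ge n$ and $p_j\in h_j(y)$ for some $y$ in this chart. Then there are $y_i\to y$ and $\zeta_i\to0$ with $0\ne h(y_i)=\Phi^j(\zeta_i)$. Since $A^j$ has positive entries, all coordinates of $\zeta_i$ are nonzero, and hence so are those of $h(y_i)$. So no component of $h$ vanishes identically.

We now have $n$ monomials in fewer than $n$ variables. Therefore $h^\alpha$ is a unit for some nonzero row $\alpha\in\mathbb Z^n$ depending only on the chart. Since $\alpha v\ne0$, we may assume that $\alpha v>0$. For large $j$ all entries of $\alpha A^j$ are then positive by (1.1.2). This gives $h^\alpha(y_i)=\zeta_i^{\alpha A^j}\to0$, a contradiction. q.e.d.

Identifying $Y_j$ with the part of $Y_{j+1}$ over the chart $\sigma_1$, we get an open embedding $g:Y_\infty\to Y_\infty$ with $\Pi\circ g=\Phi\circ\Pi$. Put
$$D=\{|z_l|<e^{-v_l},\ l=1,\dots,n\},\qquad D_\infty=\Pi^{-1}(D).$$
The sets $\Phi^j(\bar D)\subset\{|z_l|\le e^{-\mu^jv_l}\}$ lie in $D$ for $j\geq 1$ and shrink to $0$. So the image of $g^{i+j}(\bar D_\infty)$ in $Y_i$ shrinks to $p_i$ as $j\to\infty$. It follows that
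$$\text{every compact subset of }Y_\infty\text{ misses }g^j(\bar D_\infty)\text{ for large }j. \tag{1.1.3}$$

**Definition 1.1.1.** A holomorphic map $\Pi:Y\to\mathbb C^n$ of a connected $n$-dimensional manifold *realizes* a countable compact set $S\subset \mathbb C^n$ if:

(a) $\Pi$ is biholomorphic over $\mathbb C^n\setminus S$, and $\Pi^{-1}$ extends meromorphically to no point of $S$;

(b) every nonconstant holomorphic map into $\mathbb C^n$ of a connected manifold of dimension less than $n$ lifts meromorphically to $Y$;

(c) all irreducible components of the fibers of $\Pi$ are projective.

**Lemma 1.1.2.** *The map $Y_\infty\to\mathbb C^n$ realizes $\{0\}$. If $\Pi:Y\to\mathbb C^n$ realizes some set, then $Y$ and the preimage of every polydisk have property $(E_{n-1})$.*

*Proof.* Take $z\in D\cap(\mathbb C^*)^n$. The points $\Phi^j(z)$ tend to $0$, while their preimages leave every compact set by (1.1.3). This gives (a), and (b) is Lemma 1.1.1.

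The exceptional divisor of $Y_j\to Y_{j-1}$ is a coordinate hyperplane in the chart $\sigma_j$. By the proof of Lemma 1.1.1, its strict transform misses $p_{j+n}$. So it appears in $Y_\infty$ as $\mathbb P^{n-1}$ blown up finitely many times. This gives (c).

Now let $\varphi:H^{n-1}(r)\to Y$ be meromorphic. Then $h=\Pi\circ\varphi$ is holomorphic and extends to $\Delta^{n-1}$. If $h$ takes values in a polydisk, so does its extension. If $h$ is nonconstant, its lift extends $\varphi$. Otherwise $\varphi$ maps into a projective variety and extends by Levi's theorem. q.e.d.

### *1.2. The compact quotient and its extension property.*

Let $\tilde X$ be the direct limit of $D_\infty\xrightarrow{g}D_\infty\xrightarrow{g}\cdots$. Then $g$ becomes an automorphism of $\tilde X=\bigcup_jg^{-j}(D_\infty)$. By (1.1.3) it generates a free and properly discontinuous action of $\mathbb Z$. Every orbit meets the compact set $g(\bar D_\infty)\setminus g^2(D_\infty)$. Hence $X_n=\tilde X/\mathbb Z$ is a compact manifold.

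A meromorphic map of a simply connected domain into $X_n$ lifts to $\tilde X$, because a resolution of its graph is simply connected. Apply this to $\varphi:H^{n-1}(r)\to X_n$. The lift sends any slightly smaller, relatively compact Hartogs figure into some $g^{-j}(D_\infty)\cong D_\infty$. By Lemma 1.1.2 it extends to the corresponding polydisk. These polydisks exhaust $\Delta^{n-1}$, which proves (a) of Example 1.

Let $F:D\setminus\{0\}\to X_n$ be $\Pi^{-1}$ followed by the quotient map. A meromorphic extension of $F$ would lift to $\tilde X$. Then the sequence $\Pi^{-1}(\Phi^j(z))$, $z\in D\cap(\mathbb C^*)^n$, would be relatively compact in $\tilde X$. This is impossible, since it is a forward orbit of $g$. So (b) holds.

### *1.3. Lelong numbers of the nonextendable map.*

It is enough to integrate over $(\mathbb C^*)^n$, where $\Phi$ is invertible. There $D$ is the union of the sets $D_j=\Phi^j(D)\setminus\Phi^{j+1}(D)$, $j\ge0$, and $F=F\circ\Phi^{-j}$ on $D_j$.

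Let $\Psi$ be a rational map embedding $Y_1$ into a projective space. The set $D_0$ is relatively compact in $Y_1\setminus\{p_1\}$, so $F^*w\le C\Psi^*\omega_{FS}$ on $D_0$. The map $\Psi\circ\Phi^{-j}$ is given by polynomials of degree at most $C^{j+1}$.

Let $B_\varepsilon=\{|z|<\varepsilon\}$, and let $\mathrm{pr}_J$ denote the coordinate projections. Bézout's theorem on the $p$-dimensional fibers of $\mathrm{pr}_J$ gives
$$\int_{B_\varepsilon\cap D_j}(F^*w)^p\wedge\beta^{n-p}\le C_1^{j+1}\sum_{|J|=n-p}\operatorname{vol}\mathrm{pr}_J(B_\varepsilon\cap D_j). \tag{1.3.1}$$

Since $v_l>v_1$ for $l\ge2$, (1.1.2) gives $c>0$ such that $|z_l|\le|z_1|e^{-c\mu^j}$ on $D_j$ for all $l\ge2$ and all large $j$. If $p\le n-2$, every $J$ in (1.3.1) contains an index $l\ge2$. So the right side is at most $C_2^{j+1}e^{-2c\mu^j}\varepsilon^{2(n-p)}$. Summation over $j$ proves (c) of Example 1.

**Remark.** The sets $D_j$ are relatively compact and locally finite in $Y_\infty$. So $Y_\infty$ has a metric which on each $D_j$ is at most $(2C_1)^{-j}F^*w$. By (1.3.1), all Lelong numbers of $\Pi^{-1}$ for this metric are finite, although $\Pi^{-1}$ does not extend. Thus relative compactness is needed in part (ii) of the Theorem.

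### *1.4. Arbitrary countable singular sets.*

Translations and homotheties preserve the class of realized sets. The empty set is realized by the identity.

Let $\Pi_i:Y^{(i)}\to\mathbb C^n$ realize $S_i$, $i=1,2,\dots$. Choose balls $B_i\subset\mathbb C^n\setminus\{0\}\subset Y_\infty$ with disjoint closures and $\bar B_i\subset g^i(D_\infty)\setminus \Pi^{-1}(0)$. They converge to $0$ in $\mathbb C^n$, but by (1.1.3) they form a locally finite family in $Y_\infty$. We may assume that $S_i\subset B_i$. In $Y_\infty$ replace each $B_i$ by $\Pi_i^{-1}(B_i)$, gluing along $B_i\setminus S_i$.

The resulting manifold realizes $\{0\}\cup\bigcup_iS_i$. Conditions (a) and (c) are clear. For (b), lift the given map to $Y_\infty$ and resolve its indeterminacy. The image of a compact set meets only finitely many $\bar B_i$, and over each of them the map lifts by (b) for $\Pi_i$.

The same gluing with finitely many balls in $\mathbb C^n$ realizes finite disjoint unions. So, up to homeomorphism, the realized sets are closed under finite disjoint unions and under one-point compactification of countable disjoint unions.

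A nonempty countable compact metric space is a finite union of disjoint open and closed pieces, each having one point of maximal Cantor–Bendixson rank. Removing that point from a piece leaves a countable disjoint union of compact open sets of smaller rank. By transfinite induction every $\Sigma$ is realized. Move $S$ into $\Delta^n\setminus H^n(r)$ and take $X=Y$ with the map $\Pi^{-1}$. By Lemma 1.1.2 this gives Example 2.

## 2. Families of meromorphic polydisks.

### *2.1. Generalities on thin sets.*

We use four standard facts.

**(T1)** A closed thin set has measure zero and separates no domain. So for $f$ meromorphic outside such a set there is a smallest closed set $S(f)$ outside which $f$ extends.

**(T2)** Given a holomorphic map of a complex space to a manifold, the space is a countable union of locally closed manifolds on each of which the map has constant rank. The pieces on which it is not a submersion have thin image.

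**(T3)** Let $A\subset\mathbb C^n$ be $c$-thin and let $x\in\mathbb C^n$. By Sard's theorem, $(A\cap P)\setminus\{x\}$ is $c$-thin in $P$ for almost every affine subspace $P\ni x$ of a given dimension. For $\dim P=c$ this set is countable. Then $P$ contains arbitrarily small polydisks centered at $x$ whose full boundary misses $A$.

**(T4)** By Baire's theorem, a nonempty closed thin set has a nonempty relatively open part contained in a submanifold of positive codimension.

### *2.2. Traces and change of projection.*

A *cycle* $Z$ in a complex space is a locally finite sum of irreducible $q$-dimensional analytic sets with positive integer multiplicities. Its support is $|Z|$. We give cycles the topology of currents, which has a countable base. If $|Z_0|$ misses a compact set, so do all cycles close to $Z_0$. By Bishop's theorem, a sequence of cycles of bounded volume has a subsequence converging to a cycle. See [Ch] for these facts.

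Let $g$ be a finite proper map of a piece of $Z$ to a domain in $\mathbb C^q$, and let $\eta$ be a holomorphic $q$-form. The *trace*
$$g_*\eta(s)=\sum_{g(x)=s}\frac{\eta}{dg_1\wedge\dots\wedge dg_q}(x)$$
is defined for generic $s$, with multiplicities counted. It extends holomorphically by Abel's theorem. Adjoining parameters to the variables shows that it depends holomorphically on parameters.

A *scale adapted to $Z_0$* is an embedding of an open subset of the space as a closed analytic subset of a neighborhood of $\bar U\times\bar W$. Here $U\subset\mathbb C^q_u$ and $W\subset\mathbb C^m_v$ are polydisks, and $|Z_0|$ must miss $\bar U\times\partial W$. Each point of $|Z_0|$ lies in arbitrarily small adapted scales.

In a scale write $x=(u,v)$ and $\pi(x)=u$. All cycles $Z$ close to $Z_0$ are branched covers, of the same degree $d$, of a fixed neighborhood of $\bar U$. Put
$$h(Z)=\big(\pi_*(v^\alpha dx_I)\big)_{0\le\alpha_i\le d,\ |I|=q}. \tag{2.2.1}$$
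This is an element of the Banach space $\mathcal B(U)$ of bounded holomorphic vector functions on $U$. By the mean value property, its values are integrals over $Z$ of a compact family of test forms. So $h(Z)$ depends continuously on $Z$.

The entries with $dx_I=du$ are the power sums of the $d$ points of $Z$ over $u$. They determine these points. The monic polynomial $P_i(u,\cdot)$ whose roots are the $i$-th coordinates of these points has coefficients polynomial in the power sums.

The next lemma is a form of Barlet's theorem on change of projection [Ba]. We prove it by residues.

**Lemma 2.2.1.** *Let $U'\subset U$ be a polydisk and let $x_0\in|Z_0|\cap(U'\times W)$. Let $g$ be a germ at $x_0$ of a holomorphic map to $\mathbb C^q$ such that $x_0$ is isolated in $|Z_0|\cap g^{-1}(g(x_0))$. Let $\eta$ be a germ of a holomorphic $q$-form.*

*Then there are an arbitrarily small neighborhood $O$ of $x_0$ and a holomorphic function $\Psi$, defined near $(h(Z_0)|_{U'},g(x_0))$ in $\mathcal B(U')\times\mathbb C^q$, such that the trace taken on $Z\cap O$ satisfies*
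$$g_*\eta(s)=\Psi(h(Z)|_{U'},s)$$
*for all $Z$ close to $Z_0$ and $s$ close to $g(x_0)$.*

*Proof.* We may assume that $x_0=0$ and $g(0)=0$, and that $g$ and $\eta$ are extended to germs on $\mathbb C^{q+m}$. By the Nullstellensatz, $u_i^\nu=\sum_ja_{ij}g_j$ on $|Z_0|$ near $0$, for some $\nu\geq 1$ and some holomorphic matrix $a$. Take $O=\Delta^q_\varepsilon\times W_1$ small, with $|Z_0|$ missing $\bar\Delta^q_\varepsilon\times\partial W_1$.

Put $\sigma=a\cdot(g-s)$ and $T=\{|u_1|=\dots=|u_q|=\varepsilon\}$. For $Z$ close to $Z_0$ and small $s$,
$$|\sigma_i-u_i^\nu|<\varepsilon^\nu/4\quad\text{on }|Z|\cap\bar O. \tag{2.2.2}$$
In Steps 1 and 2 the cycle $Z$ is fixed, and only its sheets with $v\in W_1$ are used.

*Step 1. If $\sigma$ is any holomorphic map satisfying (2.2.2), $\xi$ is a holomorphic $q$-form and $\|c\|<\varepsilon^\nu/2$, then*
$$\sigma_*\xi(c)=\frac1{(2\pi i)^q}\int_T\pi_*\Big(\frac{\xi}{\prod_i(\sigma_i-c_i)}\Big)\,du. \tag{2.2.3}$$

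Replace $\sigma_i$ by $\sigma^\tau_i=u_i^\nu+\tau(\sigma_i-u_i^\nu)$, $|\tau|<2$. The function $\sigma^\tau_i-c_i$ has no zeros on $Z$ where $|u_i|=\varepsilon$. So both sides are defined and holomorphic in $(c,\tau)$. It suffices to compare them for generic $c$ and small $\tau$.

Expand the integrand in powers of $\tau$. Each coefficient is a holomorphic function of $u$ divided by powers of the $u_i^\nu-c_i$. Hence $T$ may be replaced by small tori around the solutions of $u_i^\nu=c_i$, $i=1,\dots,q$. For generic $c$, the cycle $Z$ consists of smooth sheets over these points, and each sheet carries one simple zero of $\sigma^\tau-c$. On each sheet the identity is Cauchy's formula in the coordinates $\sigma^\tau$.

*Step 2. For $\sigma=a\cdot(g-s)$ one has*
$$g_*\eta(s)=\frac1{(2\pi i)^q}\int_T\pi_*\Big(\frac{\det a\cdot\eta}{\sigma_1\cdots\sigma_q}\Big)\,du. \tag{2.2.4}$$

By continuity we may take $s$ generic and add to $a$ a small generic constant matrix. Then $\det a\ne0$ at the finitely many points where $g=s$, and these are simple zeros of $\sigma$ at smooth points of $|Z|$. Where $g\ne s$, the vector $\sigma$ depends submersively on the added matrix. So by Sard's theorem the other zeros are also simple and lie at smooth points.

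At these other zeros $\det a=0$, so they contribute nothing to $\sigma_*(\det a\cdot\eta)(0)$. Where $g=s$ we have $d\sigma_1\wedge\dots\wedge d\sigma_q=\det a\,dg_1\wedge\dots\wedge dg_q$. Now (2.2.3) with $c=0$ gives (2.2.4).

*Step 3. The right side of (2.2.4) is holomorphic in $(h(Z)|_{U'},s)$.*

Fix $u_0\in T$. Let $G\subset\mathbb C^m$ be the product of the root sets of the polynomials $P_i(u_0,\cdot)$ of $Z_0$. Let $\varphi\,dx_I$ be one term of the form in (2.2.4). The function $\varphi$ is holomorphic in $(x,s)$ for small $s$ and for $x$ near $|Z_0|\cap(\{u_0\}\times W_1)$. Put $\varphi=0$ near the other points of $\{u_0\}\times G$.

Integrating over products of small circles around the roots, form the interpolation polynomial
$$\tilde\varphi(u,v)=\frac1{(2\pi i)^m}\int\varphi(u,\zeta)\prod_{i=1}^m\frac{P_i(u,\zeta_i)-P_i(u,v_i)}{(\zeta_i-v_i)P_i(u,\zeta_i)}\,d\zeta=\sum_{\alpha_i<d}c_\alpha v^\alpha, \tag{2.2.5}$$
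where the $P_i$ are now those of $Z$. For $u$ near $u_0$ we have $\tilde\varphi=\varphi$ on $|Z|$, by Cauchy's formula. Hence $\pi_*(\varphi\,dx_I)=\sum c_\alpha\,\pi_*(v^\alpha dx_I)$. The $c_\alpha$ are holomorphic in $u$, $s$ and the coefficients of the $P_i$. So near $u_0$ the integrand of (2.2.4) is a holomorphic function of $u$, $s$ and $h(Z)(u)$. A finite partition of unity on $T$ now defines $\Psi$. q.e.d.

### *2.3. A finite-dimensional space of cycles.*

Let $V\subset\mathbb C^p$ be a domain and let $R=\Delta^q\setminus\bar\Delta^q_\rho$, where $q\ge1$ and $0<\rho<1$. Let $f:V\times R\to X$ be meromorphic, with graph $\Gamma$. No extension property of $X$ is assumed in the rest of §2. We introduce three subsets of $V$.

- $E$ consists of the $z$ for which $f_z=f(z,\cdot)$ is defined and extends meromorphically to $\Delta^q$. The graph of the extension is a cycle $Z_z$ in $\Delta^q\times X$.
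- $V_0$ consists of the points having a neighborhood $V'$ such that $f$ extends meromorphically to $V'\times\Delta^q$.
- $N$ consists of the $z$ over which the fiber of $\Gamma\cap(I(f)\times X)$ has dimension at least $q$.

The set $\Gamma\cap(I(f)\times X)$ has dimension less than $p+q$, so $N$ is thin by (T2). For $z\notin N$ the map $f_z$ is defined, and the fiber $\Gamma_z$ is its graph. After shrinking $\Delta^q$ slightly, we may assume that each of the extensions has relatively compact image.

Fix a compact set $K\subset X$. Let $\mathcal Z_K$ be the set of pairs $(z,Z_z)$ with $z\in E\setminus N$ and $|Z_z|\subset\Delta^q\times K$.

**Lemma 2.3.1.** *Let $z_0\in V$ and a cycle $Z_0$ form a pair in the closure of $\mathcal Z_K$, and let $\dim\Gamma_{z_0}=q$. Then there are a complex space $M$, a point $m_0\in M$ and a holomorphic map $\phi:M\to V$ with $\phi(m_0)=z_0$, such that:*

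*(a) to every pair $(z,Z_z)\in\mathcal Z_K$ close to $(z_0,Z_0)$ corresponds a point $m(z)\in\phi^{-1}(z)$, and $m(z)\to m_0$ as the pair tends to $(z_0,Z_0)$;*

*(b) if $\gamma:(\mathbb C^p,0)\to M$ is a holomorphic germ and $\phi\circ\gamma$ is finite, then $\phi(\gamma(0))\in V_0$.*

*Proof. Step 1. Choice of scales.* Since $\dim\Gamma_{z_0}=q$, near each point of $\Gamma_{z_0}$ the graph $\Gamma$ is a branched cover of some $V'\times U$. So $\Gamma_z\to\Gamma_{z_0}$ as $z\to z_0$. Hence $|Z_0|$ coincides with $\Gamma_{z_0}$ over $R$.

Fix $\rho<\rho_1<\rho_2<1$ and put $L=|Z_0|\cap(\bar\Delta^q_{\rho_2}\times X)$. This set is compact. Choose finitely many adapted scales $U_a\times W_a$ and polydisks $U_a'\Subset U_a$ such that the sets $U'_a\times W_a$ cover $L$. We require each scale to be either *inner*, with closure over $\Delta^q_{\rho_1}$, or *outer*, with closure over $R$.

Let $h=(h_a)\in\mathcal B=\prod\mathcal B(U_a)$ collect the data (2.2.1). Let $h'$ be the restriction of $h$ to the $U_a'$. By Montel's theorem, $h\mapsto h'$ is a compact operator.

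*Step 2. Construction of $M$.* Consider pairs in $\mathcal Z_K$ close to $(z_0,Z_0)$. In an outer scale, $\Gamma$ is a branched cover of a neighborhood of $\{z_0\}\times\bar U_a$. The traces on $\Gamma$ of the forms $dz_1\wedge\dots\wedge dz_p\wedge v^\alpha dx_I$ give a holomorphic map $G_a$ with $h_a(Z_z)=G_a(z)$.

For an inner scale take a slightly larger concentric polydisk $U_a^+$, and a point $u_0$ of its distinguished boundary. Each of the finitely many points of $|Z_0|$ over $u_0$ lies in some $U_b'\times W_b$. Apply Lemma 2.2.1 at each of them, with $g$ the projection of the scale $a$, and add the results. For $u$ near $u_0$ this expresses $h_a(Z)(u)$ as a holomorphic function of $(h'(Z),u)$.

Patch these expressions by a partition of unity on the distinguished boundary, and take the Cauchy integral. We obtain a holomorphic map $G_a$ from a full neighborhood of $h'(Z_0)$ to $\mathcal B(U_a)$, with $h_a(Z)=G_a(h'(Z))$.

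So the points $m(z)=(z,h(Z_z))$ and their limit $m_0=(z_0,h(Z_0))$ satisfy a holomorphic equation
$$h-G(z,h')=0. \tag{2.3.1}$$
The derivative of the left side in $h$ is the identity minus a compact operator. By the implicit function theorem, the solutions near $m_0$ form an analytic subset of a finite-dimensional submanifold of $V\times\mathcal B$.

Let $M$ represent the *smallest* analytic germ at $m_0$ in this subset which contains all $m(z)$ near $m_0$. Let $\phi$ be the projection to $V$. Then (a) holds, and it survives any shrinking of $M$. By minimality,
$$\text{a holomorphic germ on }(M,m_0)\text{ vanishing at the points }m(z)\text{ is zero.} \tag{2.3.2}$$

*Step 3. The family over $M$.* The power sums of $d$ points form a closed algebraic set, being the image of a finite polynomial map. So by (2.3.2), for every $m\in M$ near $m_0$ and every $u\in U_a$, the corresponding entries of $h_a(u)$ are the power sums of $d_a$ points $v^{(1)},\dots,v^{(d_a)}$ of $W_a$.

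These points sweep out an analytic set $\mathcal X_a\subset M\times U_a\times W_a$. It is defined by the equations $\prod_i\ell(v-v^{(i)})=0$, where $\ell$ runs over linear forms. Its fibers over $m(z)$ and $m_0$ are the pieces of $|Z_z|$ and $|Z_0|$ in the scale. For an outer scale, its fiber over any $m$ is the piece of $\Gamma_{\phi(m)}$, by (2.3.1).

Let $x\in|Z_0|$ lie in the scale $a$. Let $\varphi$ be a holomorphic germ at $(m_0,x)$ which vanishes on the sets $\{m(z)\}\times|Z_z|$. For $l\ge1$, sum $\varphi^l$ over those points $v^{(i)}$ above $(m,u)$ which are near $x$. By (2.2.5) this sum is holomorphic in $(m,u)$, and by (2.3.2) it is zero. As this holds for all $l$, the germ $\varphi$ vanishes on $\mathcal X_a$.

Apply this first to the equations of $\Delta^q\times X$ in the scale. We find that the germ of $\mathcal X_a$ at $(m_0,x)$ lies in $M\times\Delta^q\times X$. Apply it next to the equations of $\mathcal X_b$. We find that $\mathcal X_a$ and $\mathcal X_b$ have the same germ at $(m_0,x)$ whenever $x\in|Z_0|$ lies in both scales.

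Since $L$ is compact, these germs come, after shrinking $M$, from one analytic set $\mathcal X\subset M\times O$. Here $O$ is a neighborhood of $L$, and the fiber of $\mathcal X$ over $m_0$ is $|Z_0|\cap O$.

Choose an open set $O'$ with $L\subset O'\Subset O$. The compact set $\partial O'\cap(\bar\Delta^q_{\rho_2}\times X)$ misses $|Z_0|$. After shrinking $M$ it misses all fibers of $\mathcal X$. Keep only the part of $\mathcal X$ in $M\times O'$ lying over $\Delta^q_{\rho_2}$. This is an analytic subset of $M\times\Delta^q_{\rho_2}\times X$, proper over $M\times\Delta^q_{\rho_2}$.

Over the closure of $R'=\Delta^q_{\rho_2}\setminus\bar\Delta^q_{\rho_1}$ only outer scales occur. So, shrinking $M$ once more, we have $\mathcal X_m=\Gamma_{\phi(m)}$ over $R'$ for all $m\in M$.

*Step 4. Proof of (b).* Choose a representative of $\gamma$ for which $\phi\circ\gamma$ is finite and proper onto a ball $V'$. Pull $\mathcal X$ back by $\gamma$ and take its image under $\phi\circ\gamma$. By Remmert's theorem we get an analytic subset of $V'\times\Delta^q_{\rho_2}\times X$. It is proper over $V'\times\Delta^q_{\rho_2}$ and equals $\Gamma$ over $V'\times R'$.

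Its irreducible component containing this part of $\Gamma$ has dimension $p+q$ and degree one over $V'\times\Delta^q_{\rho_2}$. This component is the graph of the required extension. q.e.d.

### *2.4. Application: a Rothstein-type theorem with thin exceptional set.*

Part (a) of the next lemma should be compared with [Iv-1], Corollary 2.5.1. There the initial domain need not be a ring, but the exceptional set is only pluripolar. For holomorphic boundary values, part (b) is Ivashkovich's continuity principle, as used in [I-S], §2.

**Lemma 2.4.1.** *In the notation of 2.3:*

*(a) the set $E\setminus V_0$ is thin;*

*(b) let $p=1$, and let $z_j\in E\setminus\{z_0\}$ tend to $z_0\in V$. If the graphs $Z_{z_j}$ have bounded volume and lie in $\Delta^q\times K$ for one compact set $K$, then $z_0\in V_0$.*

*Proof.* (a) Lemma 2.3.1 applies at every point of $\mathcal Z_K$. This space has a countable base, and $X$ is exhausted by a sequence of compact sets. So $E\setminus N$ is covered by countably many sets $\phi(M)$.

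Decompose each $M$ as in (T2). On a piece where $\phi$ is a submersion it has local sections, so the image of that piece lies in $V_0$ by Lemma 2.3.1(b). The other pieces have thin image.

(b) Shrink $V$ and the ring $R$ slightly. Then $N$ is finite, because only finitely many components of $\Gamma\cap(I(f)\times X)$ are involved, each of dimension at most $q$. Also $\dim\Gamma_{z_0}=q$, since $\Gamma$ is irreducible and $p=1$.

By Bishop's theorem we may assume that $Z_{z_j}$ converges to a cycle $Z_0$. In Lemma 2.3.1 we have $m(z_j)\to m_0$ and $\phi(m(z_j))\ne z_0$. So $\phi$ is nonconstant on some irreducible component of the germ $(M,m_0)$. It is then nonconstant on some holomorphic curve $\gamma$ with $\gamma(0)=m_0$, and Lemma 2.3.1(b) applies. q.e.d.

Now let $f$ be meromorphic on $\Omega\setminus S$, where $\Omega\subset\mathbb C^n$ is a domain and $S=S(f)$ is thin. Let $x\in S$. Let $Q\Subset\Omega$ be a polydisk in an affine subspace $P$, with $x\in Q$ and $\partial Q\cap S=\emptyset$.

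Fix a complement to $P$. For $y$ near $x$, let $Q_y$ be the translate of $Q$ along this complement which contains $y$. A fixed narrow collar of $\partial Q_y$ misses $S$. Call $y$ *good* if the restriction of $f$ to this collar either is not defined or extends meromorphically to $Q_y$.

**Corollary 2.4.2.** *Let $A\ni x$ be a submanifold with $T_xA+T_xP=\mathbb C^n$. Then the good points of $S\cap A$ near $x$ form a thin subset of $A$.*

*Proof.* The projection along $P$ sends these points into $N\cup(E\setminus V_0)$, which is thin. Near $x$ this projection is a submersion on $A$. q.e.d.

**Corollary 2.4.3.** *Let $V\subset\mathbb C^p$ and $D\subset\mathbb C^q$ be domains. Let $F$ be a meromorphic map into $X$, defined on $V\times D$ outside a closed thin set. Let $G\subset V$ be a set of points $c$ for which $F(c,\cdot)$ is defined outside a closed thin subset of $D$ and extends meromorphically to $D$. Then for all $c\in G$ outside a thin set, $F$ extends meromorphically to a neighborhood of $\{c\}\times D$.*

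*Proof.* We construct thin sets $N_j\subset V$, $j=1,\dots,q+1$, such that
$$\Sigma_j=S(F)\cap((G\setminus N_j)\times D)$$
is $j$-thin. This suffices, because $\Sigma_{q+1}$ has thin projection to $V$. Start with $N_1=\emptyset$.

Let $j\le q$. Cover $\Sigma_j$ by countably many submanifolds of codimension at least $j$, on each of which the projection to $V$ has constant rank. Obtain $N_{j+1}$ by adding to $N_j$ the images of those on which the projection is not a submersion. For $c\in G\setminus N_{j+1}$ the fiber of $S(F)$ over $c$ is then $j$-thin in $D$.

Let $A$ be one of the remaining submanifolds, of codimension exactly $j$. Let $x\in\Sigma_{j+1}\cap A$ lie over $c$. By (T3) there is a $j$-dimensional polydisk $Q\subset\{c\}\times D$ through $x$, transversal to $A$, whose boundary misses $S(F)$. All points near $x$ lying over $G$ are good. By Corollary 2.4.2, $\Sigma_{j+1}\cap A$ is thin in $A$ near $x$. Countably many such neighborhoods cover $\Sigma_{j+1}\cap A$, so $\Sigma_{j+1}$ is $(j+1)$-thin. q.e.d.

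## 3. Singular sets and Lelong numbers.

From now on $X$ has property $(E_k)$. It then has $(E_q)$ for $2\le q\le k$, as one sees by adding dummy variables, since $H^k(r)\subset\Delta^{k-q}\times H^q(r)$. For $q\ge2$ the ring $\Delta^q\setminus\bar\Delta^q_\rho$ contains the image of a Hartogs figure under an automorphism of $\Delta^q$. Hence
$$\text{every meromorphic map }\Delta^q\setminus\bar\Delta^q_\rho\to X\text{ extends to }\Delta^q,\qquad 2\le q\le k. \tag{3.0.1}$$

### *3.1. The size of the singular set.*

**Lemma 3.1.1.** *Every meromorphic map $f:H^n(r)\to X$, $n>k$, extends to the complement of a closed $(k+1)$-thin subset of $\Delta^n$.*

*Proof. Step 1. Extension outside a thin set.* Take $z'\in\Delta^{n-1}$ such that $f(z',\cdot)$ is defined on the annulus. Let $\Lambda$ be a complex line through $0$ and $z'$. The intersection of $\Lambda\times\mathbb C$ with $H^n(r)$ is a copy of $H^2(r)$. So $f(z',\cdot)$ extends to $\Delta$ by $(E_2)$.

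By Lemma 2.4.1(a), $f$ extends outside $S'\times\bar\Delta_{1-r}$, where $S'\subset\Delta^{n-1}$ is closed and thin. Put $S=S(f)$.

*Step 2. The set $S$ is $2$-thin.* Cover $S'$ by countably many locally closed smooth hypersurfaces $A'$. Let $x=(x',x_n)\in S\cap(A'\times\Delta)$. By (T3) there is a small linear disk $\delta\ni x'$, transversal to $A'$, with $\partial\delta\cap S'=\emptyset$.

The boundary of $Q=\delta\times\Delta_{1-r/2}$ misses $S$. By (3.0.1) all points near $x$ are good. So by Corollary 2.4.2 the set $S\cap(A'\times\Delta)$ is thin in $A'\times\Delta$.

*Step 3. If $S$ is $j$-thin and $2\le j\le k$, then $S$ is $(j+1)$-thin.* Let $A$ be one of the submanifolds covering $S$, of codimension $j$, and let $x\in S\cap A$. By (T3) there is a $j$-dimensional polydisk through $x$, transversal to $A$, whose boundary misses $S$. By (3.0.1) all points near $x$ are good. By Corollary 2.4.2, $S\cap A$ is thin in $A$. q.e.d.

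### *3.2. Estimates.*

Fix a compact set $K\subset X$. The following integration by parts, of a kind standard in the theory of positive currents, needs no condition on $dd^cw$.

**Lemma 3.2.1.** *Let $R=\Delta^q\setminus\bar\Delta^q_\rho$. There is a constant $C$ such that every meromorphic map $\varphi:\Delta^q\to X$ with image in $K$ satisfies*
$$\int_{\Delta^q}(\varphi^*w+\beta)^q\le C\int_{\Delta^q}(\varphi^*w)^q+C\int_R(\varphi^*w+\beta)^q. \tag{3.2.1}$$

*Proof.* Put $I_p=\int_{\Delta^q}(\varphi^*w)^p\wedge\beta^{q-p}$, and let $J$ be the last integral in (3.2.1). Take $\psi\in C_0^\infty(\Delta^q)$ equal to $|z|^2$ near $\bar\Delta^q_\rho$. The form $\beta-dd^c\psi$ is bounded and supported in $R$. For $p<q$, Stokes' formula on a resolution of the graph gives
$$I_p\le CJ+\Big|\int\psi\ \varphi^*\big(dd^c(w^p)\big)\wedge\beta^{q-p-1}\Big|.$$

In a local embedding of $X$, the form $w^{p+1}$ lies in the interior of the cone of strongly positive forms. So $Cw^{p+1}\pm dd^c(w^p)$ are strongly positive on $K$ for large $C$. Hence $I_p\le C'(J+I_{p+1})$. Descending induction on $p$ gives (3.2.1). q.e.d.

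**Lemma 3.2.2.** *Let $S$ be a closed $k$-thin subset of a domain $\Omega\subset\mathbb C^n$, $n>k$. Let $f:\Omega\setminus S\to X$ be meromorphic with image in $K$. Suppose that $(f^*w)^p\wedge\beta^{n-p}$ has locally finite mass in $\Omega$ for $k\le p\le n-1$. Then for almost every $t$ the restriction of $f$ to $\{z_1=t\}$ extends meromorphically to $\Omega\cap\{z_1=t\}$.*

*Proof.* We first show that the masses with $p<k$ are also locally finite. Given $x\in\Omega$, use (T3) to choose auxiliary linear coordinates centered at $x$ in which every coordinate $k$-plane meets $S$ in a countable set. In each such plane take a polydisk around $x$ whose boundary misses $S$.

By (3.0.1), the restriction of $f$ to almost every nearby translate of this polydisk extends. Apply (3.2.1) with $q=k$ and integrate over the translates. The first term on the right gives a finite integral by hypothesis. So does the second, because the collars stay in a compact subset of $\Omega\setminus S$. Summing over the coordinate $k$-planes, we get the finiteness near $x$ of the masses with $p<k$.

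By Fubini's theorem, for almost every $t$ the graph of $f_t=f|_{\{z_1=t\}}$ has finite volume over compact subsets of $\Omega\cap\{z_1=t\}$. The set $S(f_t)$ is closed and thin in this hyperplane.

Suppose that $S(f_t)\ne\emptyset$. By (T4), near one of its points it lies in a submanifold $A$ of positive codimension. Bishop's removal theorem [Ch] says that a pure-dimensional analytic set, given outside an analytic subset and of locally finite volume near that subset, has analytic closure. So the graph extends across $A\times X$. The extension is proper over the base, since the image lies in $K$. This contradicts the minimality of $S(f_t)$. q.e.d.

### *3.3. Proof of the Theorem.*

Part (i) is Lemma 3.1.1. For part (ii) we take $s=0$ and weaken (0.3) so that it passes to hyperplanes. For $\kappa\ge0$ put
$$\theta^\kappa_p(\varepsilon)=\varepsilon^{-2(n-p)-\kappa}\int_{B_\varepsilon\setminus(S\cup I(f))}|z|^\kappa\,(f^*w)^p\wedge\beta^{n-p}.$$
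Part (ii) follows from the case $\kappa=0$ of the next lemma.

**Lemma 3.3.1.** *Let $n\ge k$, and let $S$ be a closed $k$-thin subset of a ball $B\subset\mathbb C^n$ centered at $0$. Let $f:B\setminus S\to X$ be meromorphic with image in $K$. Suppose that for some $\kappa\ge0$ and some sequence $\varepsilon_j\to0$,*
$$\sup_j\ \sum_{p=k}^{n-1}\theta_p^\kappa(\varepsilon_j)<\infty. \tag{3.3.1}$$
*Then $f$ extends meromorphically to a neighborhood of $0$.*

*Proof.* We use induction on $n$. For $n=k$ the set $S$ is countable, and (3.0.1) applies. Let $n>k$. We may assume that $S=S(f)$ and $B=B_{\varepsilon_1}$.

*Step 1. For almost every hyperplane $H\ni0$, the restriction $f|_H$ extends to a neighborhood of $0$ in $H$.*

By (T3), $S\cap H$ is $k$-thin in $H$ for almost every $H$. The origin causes no difficulty here, since $\dim H\ge k$.

By Crofton's formula, the average of the currents $[H]$ is a constant multiple of $dd^c\log|z|^2$, and $dd^c\log|z|^2\le\beta/|z|^2$. Let $\theta^{\kappa+2}_{p,H}$ be the quantity formed from $f|_H$ in dimension $n-1$. Then
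$$\int\theta^{\kappa+2}_{p,H}(\varepsilon)\,dH\le C\,\theta^\kappa_p(\varepsilon),\qquad k\le p\le n-2.$$
By Fatou's lemma, almost every $f|_H$ satisfies (3.3.1) along a subsequence, with $\kappa+2$ in place of $\kappa$. The induction hypothesis applies.

*Step 2. Write $z=(t,z')$ and $f_t=f(t,\cdot)$. After a linear change of the coordinate $t$, there are small $a,\delta>0$ such that $S$ misses the cone $\{|t|<\delta\|z'\|,\ \|z'\|<a\}$, and*
$$\int_{|t|/\delta<\|z'\|<a}(f_t^*w+\beta)^{n-1}\le C\qquad\text{for all small }t\ne0. \tag{3.3.2}$$

For $c\in\Delta^{n-1}$ and small $z'$ put $F(c,z')=f(c\cdot z',z')$. The map $(c,z')\mapsto(c\cdot z',z')$ is a submersion where $z'\ne0$. So $F$ is meromorphic outside a closed thin set.

By Step 1, for small enough $a$ the set of $c$ such that $F(c,\cdot)$ extends to $\Delta^{n-1}_{2a}$ is not of measure zero. In particular it is not thin. By Corollary 2.4.3, $F$ is meromorphic near $\{c_0\}\times\Delta^{n-1}_{2a}$ for some $c_0$. Replacing $t$ by $t-c_0\cdot z'$, we may assume that $c_0=0$. Condition (3.3.1) persists, with the $\varepsilon_j$ multiplied by a constant.

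Restrict $F$ to the coordinate axes in $c$. For some $\delta>0$, the maps
$$F_i(\lambda,z')=f(\lambda z_i',z'),\qquad i=1,\dots,n-1,$$
are meromorphic near $\bar\Delta_\delta\times\bar\Delta^{n-1}_a$. The formula $f(t,z')=F_i(t/z_i',z')$ shows that $S$ misses the cone. It also bounds the integral in (3.3.2) by the volumes of the level sets $\{\lambda z'_i=t\}$ in fixed compact parts of the resolved graphs of the $F_i$.

These volumes are bounded. Indeed, let $\omega$ be a Hermitian form on such a resolved graph, and let $\chi\ge0$ be a cutoff function. By the Poincaré–Lelong formula, the integral of $\chi\omega^{n-1}$ over the level set is a constant multiple of
$$\int\log|\lambda z_i'-t|\ dd^c(\chi\omega^{n-1}).$$
The functions $\log|\lambda z'_i-t|$ are bounded in $L^1_{\rm loc}$ as $t\to0$. This proves (3.3.2).

*Step 3. There are $t_j\to0$, $t_j\ne0$, such that $f_{t_j}$ extends to $\Delta_a^{n-1}$ and the graphs of the extensions have bounded volume.*

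By (3.3.1) for $j=1$, Lemma 3.2.2 applies in $B\setminus\{0\}$. So $f_t$ extends to $\Delta^{n-1}_a$ for almost every small $t$.

Choose $b>0$ so small that, for all $j$, the set
$$\{b\varepsilon_j<|t|<2b\varepsilon_j,\ \|z'\|\le|t|/\delta\}$$
lies in $B_{\varepsilon_j}$. On this set $|z|\ge b\varepsilon_j$. The term $p=n-1$ of (3.3.1) therefore gives
$$\int_{b\varepsilon_j<|t|<2b\varepsilon_j}\Big(\int_{\|z'\|\le|t|/\delta}(f_t^*w)^{n-1}\Big)\,dd^c|t|^2\le C\varepsilon_j^2.$$
The annulus has area $3\pi b^2\varepsilon_j^2$. So on a subset of positive measure the inner integral is at most a constant independent of $j$. Choose $t_j$ in this subset such that $f_{t_j}$ extends.

Together with (3.3.2), this bounds $\int_{\Delta_a^{n-1}}(f_{t_j}^*w)^{n-1}$. For large $j$, (3.3.2) also bounds the volume of the graph over the ring $R=\{a/2<\|z'\|<a\}$. Lemma 3.2.1 now bounds the volume of the whole graph.

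*Step 4. End of the proof.* By Step 2, $f$ is meromorphic on $\Delta_{\delta a/2}\times R$. The extensions in Step 3 take values in $K$. By Lemma 2.4.1(b), $f$ extends to a neighborhood of $\{0\}\times\Delta^{n-1}_a$. This proves the lemma and the Theorem. q.e.d.

*Proof of the Corollary.* Extend $f$ to $\Delta^n\setminus S$ by part (i). Since $f$ has rank at most $k$, we have $(f^*w)^p=0$ for $p>k$, and $f^*(d(w^k))=0$. So $(f^*w)^k$ is a closed positive current of bidimension $(n-k,n-k)$ on $\Delta^n\setminus S$.

By Harvey's theorem [Ha], a closed positive current of bidimension $(d,d)$ extends, as a closed positive current, across a closed set of zero Hausdorff $(2d-1)$-measure. This applies here, because $S$ is $(k+1)$-thin. Hence $\theta_k(s,\varepsilon)$ stays bounded as $\varepsilon\to0$ at every $s\in S$. By part (ii), every point of $S$ is removable. q.e.d.
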